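\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{recollection}[lemma]{Recollection}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
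\newcommand\cR{{\mathcal R}}
\newcommand\db{\bar\partial}

\title{Boundaries of almost algebraic symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Consider a $d$-dimensional symplectic leaf of a Poisson structure on a complex projective manifold, containing uncountably many algebraic subvarieties of dimension $d-1$. We show that unless the Poisson structure has rank at least $d$ throughout, its rank drops below $d$ along a subvariety of dimension at least $d-1$ in the Zariski closure of the leaf. This is the bound predicted by Bondal's conjecture, known previously for algebraic leaves and in the presence of an invariant transverse measure. Examples show that our hypothesis does not by itself provide such a measure. The conjecture is not settled here for arbitrary leaves.
\end{abstract}

\section*{Introduction}

A holomorphic Poisson structure $\pi$ on a complex projective manifold $X$ partitions the latter into {\it symplectic leaves}, and filters it by the {\it degeneracy loci}
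\begin{equation*}
  D_{2k}(\pi):=\{x\in X\ |\ \operatorname{rank}\pi_x\le 2k\}.
\end{equation*}
Bondal conjectured in \cite{bondal} that on a Fano manifold these loci are far larger than those of a general skew form: $D_{2k}(\pi)$ should have a component of dimension at least $2k+1$ whenever $0\le 2k<\dim X$. Beauville \cite{beauville} discusses the same bound for non-empty degeneracy loci beyond the Fano setting.

The largest proper degeneracy locus of a Fano manifold is handled in \cite{polishchuk,beauville} by means of Bott's vanishing theorem. The conjecture is proved for fourfolds in \cite{gp} and for fivefolds in \cite{dppt5}, both papers also treating the submaximal locus in higher dimensions; see also \cite{aza} for results on consecutive loci.

The present paper is concerned with one leaf at a time. For a leaf $\Lambda$ of dimension $d>0$ with Zariski closure $\overline{\Lambda}$, call
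\begin{equation*}
  \partial\Lambda:=\overline{\Lambda}\cap D_{d-2}(\pi)
\end{equation*}
its {\it boundary}. The conjecture would follow from the inequality $\dim\partial\Lambda\ge d-1$ for all leaves on Fano manifolds. The closest result in that direction is due to Druel, Pereira, Pym and Touzet \cite[\S 4.2]{dppt5}, building on work of Esteves and Kleiman \cite{ek}. They prove the inequality for {\it algebraic} leaves, those with $\dim\overline{\Lambda}=d$. More generally, they rule out Poisson subvarieties of rank $d$ which, off a set of dimension at most $d-2$, are smooth, of constant rank, and support a non-zero closed positive current strongly directed by the foliation (that is, an invariant transverse measure).

We treat the leaves that are at most one dimension short of being algebraic, with no assumption on their dynamics or on the singularities along their boundary. Call $\Lambda$ {\it almost algebraic} (Definition~\ref{def:almost}) if it contains open pieces of uncountably many $(d-1)$-dimensional subvarieties of $X$. The typical non-algebraic instance is the preimage, under a rational map, of a transcendental leaf of a foliation by curves. The main result (Theorem~\ref{th:main} and Corollary~\ref{cor:bondal}) is the following.

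\begin{theoremN}\label{thn:main}
  Let $\Lambda$ be an almost algebraic leaf of dimension $d=2r>0$ of a Poisson structure $\pi$ on a connected complex projective manifold $X$. Then either
  \begin{enumerate}[(a)]
  \item $\dim\partial\Lambda\ge d-1$, or
  \item there is a holomorphic $d$-form $\sigma$ on $X$ with $\langle\pi^r,\sigma\rangle=1$, so that $D_{d-2}(\pi)$ is empty.
  \end{enumerate}
  In particular, if $X$ is Fano then Bondal's conjecture holds for $D_{2k}(\pi)$ as soon as one of the leaves of least dimension exceeding $2k$ is almost algebraic.
\end{theoremN}

This falls short of the full conjecture: we prove nothing about leaves with fewer algebraic subvarieties, and Remark~\ref{re:limits} explains where the hypothesis enters.

The proof passes through a description of what a minimal leaf with small boundary would have to look like. The algebraic hypersurfaces in such leaves fit into a compact parameter space, and that space turns out to inherit a foliation with no singularities at all (Theorem~\ref{th:orbifold}).

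\begin{theoremN}\label{thn:orbifold}
  In the setting of Theorem~\ref{thn:main}, suppose that $\Lambda$ is not algebraic, that $\dim\partial\Lambda\le d-2$, and that every leaf in $U:=\overline{\Lambda}\setminus\partial\Lambda$ is Zariski-dense in $\overline{\Lambda}$.

  The symplectic foliation of $U$ is then the pullback, through a surjective morphism, of a regular foliation by curves on a projective orbifold.
\end{theoremN}

Bott's argument \cite{bott} and Serre duality on that orbifold produce a transverse cohomology class of non-zero degree. No positivity is claimed for the class, and none is needed for it to stand in for the current of \cite{dppt5}. The substitution is a real one, in the sense that a small boundary and almost algebraic leaves do not force a current to exist (Theorem~\ref{th:example}).

\begin{theoremN}\label{thn:example}
  For every even $d\ge 2$ there is a normal projective Poisson variety of dimension $d+1$ which, off a closed subset of dimension $d-2$, is smooth, has constant rank $d$ and almost algebraic leaves, and carries no non-zero invariant transverse measure.
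\end{theoremN}


\section{Tangent cycles and their parameter space}\label{se:cycles}

Varieties are complex, and germs and their local rings are analytic. Throughout, $\pi$ is a Poisson structure on a connected projective manifold $X\subseteq\bP^N$. A {\it Poisson subvariety} is a closed subvariety which is a union of symplectic leaves.

\begin{recollection}\label{rec:poisson}
  We use the following standard facts \cite{weinstein,polishchuk,gp}.
  \begin{enumerate}[(1),wide=0pt]
  \item The Zariski closure of a leaf is an irreducible Poisson subvariety. Irreducible components and singular loci of Poisson subvarieties are again Poisson.

  \item\label{item:identity} A leaf is a connected, second countable complex manifold. A closed algebraic set containing a non-empty open subset of a leaf therefore contains the entire leaf.

  \item\label{item:chart} Let $Z$ be an irreducible Poisson subvariety of generic rank $d$ and set $D:=Z\cap D_{d-2}(\pi)$. By Weinstein's splitting theorem, $Z$ is isomorphic near each point outside $D$ to a product $P\times T$, with $P$ a $d$-dimensional polydisk, in such a way that the {\it plaques} $P\times\{t\}$ are open in leaves. We always write
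    \begin{equation*}
      P\times T\xrightarrow{\quad\tau\quad}T
    \end{equation*}
    for the projection. A leaf meets such a chart in countably many plaques.
  \end{enumerate}
\end{recollection}

An irreducible subvariety $R\subseteq Z$ not contained in $D$ is {\it tangent} if its tangent space at a general point lies in that of the leaf through the point. The maps $\tau$ are then locally constant on $R\setminus D$. That set is connected, so it lies in a single leaf. Conversely, if a non-empty analytically open subset of $R$ lies in a $d$-dimensional leaf, then $\tau$ takes only countably many values there, and $R$ is tangent.

\begin{definition}\label{def:almost}
  An {\it algebraic hypersurface} of a $d$-dimensional leaf $\Lambda$ is an irreducible closed subvariety $R\subset X$ of dimension $d-1$ having a non-empty analytically open subset contained in $\Lambda$.

  The leaf is {\it almost algebraic} if it has uncountably many algebraic hypersurfaces.
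\end{definition}

\begin{convention}\label{cv:small}
  For the rest of this section $\Lambda$ is an almost algebraic leaf of dimension $d\ge 2$. We write
  \begin{equation*}
    Z:=\overline{\Lambda},\quad D:=\partial\Lambda,\quad U:=Z\setminus D,\quad q:=\dim Z-d,
  \end{equation*}
  denote by $\cF$ the symplectic foliation of $U$, and assume that
  \begin{equation}\label{eq:small}
    \dim D\le d-2
  \end{equation}
  (the empty set being allowed).
\end{convention}

The following simple observation will repeatedly let us pass from general fibers of a map to special ones.

\begin{lemma}\label{le:integral}
  Let $f:(V,z)\to(W,w)$ be a morphism of normal germs whose fiber has dimension $\dim V-\dim W$, and let $g\in\cO_{V,z}$ be such that $dg$ annihilates $\ker df$ at general points.

  Then $g$ is integral over $\cO_{W,w}$. In particular, it is constant on $f^{-1}(w)$ near $z$.
\end{lemma}
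\begin{proof}
  Composing $f$ with a finite map, we may assume that $(W,w)=(\bC^m,0)$. The hypothesis on the fiber lets us complete $f$ to a finite surjection $(f,u):V\to\bC^m\times\bC^l$ of germs. Off a hypersurface this is a covering, and the local branches of $g$ have vanishing partial derivatives with respect to $u$. The coefficients of the characteristic polynomial of $g$ are thus holomorphic functions of $f$ alone. On $f^{-1}(w)$ the function $g$ can then take only finitely many values.
\end{proof}

We parametrize algebraic hypersurfaces through Chow varieties \cite[\S I.3]{kollar}, much as one parametrizes the leaves of an algebraically integrable foliation \cite[\S 3]{ad}.

\begin{construction}\label{con:family}
  Uncountably many algebraic hypersurfaces of $\Lambda$ have the same degree. Take the Zariski closure of the corresponding set of points in the Chow variety of $Z$, select an irreducible component containing uncountably many of them, and let $B$ be its normalization. Write $R_b$ for the cycle attached to $b\in B$.

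  Being integral and tangent is a constructible condition which holds on a Zariski-dense subset of $B$, so it holds for general $b$. The incidence variety $\{(b,x)\ |\ x\in|R_b|\}$ is the closure of its part over general points of $B$, hence irreducible. Its normalization $\cR$ comes with projections
  \begin{equation*}
    B\xleftarrow{\quad\rho\quad}\cR\xrightarrow{\quad e\quad}Z.
  \end{equation*}
  The map $(\rho,e)$ is finite, and all fibers of $\rho$ have pure dimension $d-1$.
\end{construction}

\begin{lemma}\label{le:alltangent}
  The map $e$ is onto, and every component of every cycle $R_b$ meets $U$ and is tangent. Consequently, all leaves in $U$ are almost algebraic.
\end{lemma}
\begin{proof}
  A proper analytic subset of $\Lambda$ has countably many irreducible components, and so accounts for only countably many algebraic hypersurfaces. The closed set $e(\cR)$ must therefore contain $\Lambda$, and hence $Z$.

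  By \eqref{eq:small}, no component of $R_b$ lies in $D$. The general cycle being tangent, Lemma~\ref{le:integral} applies to $\rho$ and the coordinates of $\tau\circ e$ at any point of $e^{-1}(U)$. It shows that $\tau\circ e$ is locally constant on every fiber of $\rho$, which is the tangency claim.

  Every leaf in $U$ is thus covered by its algebraic hypersurfaces, and Baire's theorem shows that there are uncountably many of them.
\end{proof}

Call $\Lambda$ {\it minimal} if every leaf in $U$ is Zariski-dense in $Z$.

\begin{lemma}\label{le:minimal}
  Some leaf in $U$ is minimal and again satisfies Convention~\ref{cv:small}. If $\Lambda$ is minimal then $U$ is smooth.
\end{lemma}
\begin{proof}
  Choose a leaf in $U$ whose Zariski closure has least dimension. It is minimal, it is almost algebraic by Lemma~\ref{le:alltangent}, and its boundary is contained in $D$. For the second claim, the singular locus of $Z$ is a proper Poisson subvariety, so by minimality it misses $U$.
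\end{proof}

An {\it orbifold} is a normal variety with quotient singularities, equipped with its canonical charts \cite{prill}: smooth germs mapping finitely onto its own germs, \'etale in codimension one. A foliation on an orbifold is {\it regular} if its pullbacks to the charts are. We can now state Theorem~\ref{thn:orbifold} in the form in which it will be used.

\begin{theorem}\label{th:orbifold}
  Suppose $\Lambda$ is minimal and $q>0$.
  \begin{enumerate}[(1)]
  \item\label{item:iso} The map $e$ is an isomorphism over $U$, so that $\rho$ restricts to a surjection $U\to B$.
  \item\label{item:charts} $B$ is a projective orbifold of dimension $q+1$ with a regular foliation $\cG$ by curves. Near every point of $U$ the map $\rho$ lifts to a chart, and pulls back a submersion defining $\cG$ to a submersion defining $\cF$.
  \item\label{item:ample} For a general linear subspace $\Pi\subset\bP^N$ of codimension $d$, the variety $Z\cap\Pi$ lies in $U$ and $\rho_*(Z\cap\Pi)$ is an ample $\bQ$-Cartier divisor on $B$.
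  \end{enumerate}
\end{theorem}
\begin{proof}
  Minimality and Recollection~\ref{rec:poisson}\ref{item:identity} give
  \begin{equation}\label{eq:dense}
    \text{no proper closed algebraic subset of $Z$ contains a non-empty open subset of a plaque.}
  \end{equation}
  Let $B^{\circ}\subseteq B$ be a dense open set parametrizing pairwise distinct integral cycles. It follows that
  \begin{equation}\label{eq:nocurve}
    \text{as $b$ ranges over a curve in $B^{\circ}$, the sets $R_b\cap U$ cannot all lie in one leaf.}
  \end{equation}
  Indeed, they would sweep out a constructible set of dimension $d<\dim Z$. On the smooth part of that set $\tau$ would take countably many values and hence be locally constant, against \eqref{eq:dense}.

  We divide the rest of the argument into steps.

  \begin{enumerate}[(I),wide=0pt]
  \item {\bf $e$ is birational.} Otherwise, for general $b$, a general point of $R_b$ lies on some $R_{b'}$ with $b\ne b'\in B^{\circ}$. Each such cycle meets $R_b$ in a proper closed subset, so infinitely many members of $B^{\circ}$ meet $R_b\cap U$. They form a constructible set, which must contain a curve, and away from $D$ they all lie in the leaf containing $R_b\cap U$. This contradicts \eqref{eq:nocurve}.

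    In particular $\dim B=q+1$. On a dense open subset of $\cR$ the foliation $\cF$ contains the fibers of $\rho$. Since it is integrable and the general fiber is irreducible, it is the preimage of a (possibly singular) foliation by curves $\cG$ on $B$. Off a subset of codimension two $B$ is smooth and $\cG$ is defined locally by submersions to $\bC^q$, which we denote by $\varphi$.

    The fibers of $\varphi\circ\rho$ have dimension $d$, and generically agree with those of $\tau\circ e$. Lemma~\ref{le:integral} thus shows that wherever both maps are defined,
    \begin{equation}\label{eq:int}
      \text{the coordinates of $\tau\circ e$ are integral over the holomorphic functions of $\varphi\circ\rho$.}
    \end{equation}

  \item\label{step:noinv} {\bf $\cG$ has no invariant algebraic divisor.} Suppose $W\subset B$ is one, and let $\ell\subset W$ be a local leaf of $\cG$ through a general point. As $B$ is finite over the Chow variety, the cycles $R_b$, $b\in\ell$ have uncountably many distinct components between them.

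    The analytic space $\rho^{-1}(\ell)$ has pure dimension $d$, and we claim that $e$ has rank $d$ at one of its smooth points. If not, its image would be covered by countably many connected submanifolds of dimension at most $d-1$. By Baire's theorem, each of the components just mentioned would be the Zariski closure of one of these, which is absurd.

    Pick such a point $z$. By \eqref{eq:small} we may assume that $e(z)\in U$, and by \eqref{eq:int} the map $\tau\circ e$ is constant on $\rho^{-1}(\ell)$ near $z$. Hence $e(\rho^{-1}(W))$ contains an open subset of a plaque. Since $\dim\rho^{-1}(W)<\dim Z$, this contradicts \eqref{eq:dense}.

  \item {\bf $e$ is an isomorphism over $U$.} Assume not. As $U$ is smooth, van der Waerden's purity theorem \cite[1.40]{debarre} provides a prime divisor $E\subset\cR$ whose image meets $U$ and has codimension at least two. Through a general point of $E$ there then passes a curve $C\subseteq E$ contracted by $e$ to a point of $U$. Note that $\rho$ is non-constant on $C$, because $(\rho,e)$ is finite. By equidimensionality, $\rho(E)$ is either $B$ or a divisor.

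    If $\rho(E)=B$ then $\rho(C)$ meets $B^{\circ}$ in a curve whose members all pass through the point $e(C)\in U$, contradicting \eqref{eq:nocurve}.

    Suppose then that $W:=\rho(E)$ is a divisor, and work near a general point of $E$. By \ref{step:noinv}, $\cG$ is transverse to $W$ there, so that $\varphi|_W$ is a local isomorphism and $\varphi\circ\rho|_E$ is open. By \eqref{eq:int}, the map $(\varphi\circ\rho,\tau\circ e)$ takes values in an irreducible $q$-dimensional germ
    \begin{equation*}
      T^{\sharp}\subset\bC^q\times T,\quad\text{finite over }\bC^q.
    \end{equation*}
    The projection $T^{\sharp}\to T$ is generically a local isomorphism, since $\tau\circ e$ has generic rank $q$. Off the preimage of a hypersurface of $\bC^q$, the map $\varphi\circ\rho$ is therefore locally a function of $\tau\circ e$. That preimage does not contain $E$. For a suitable general point of $E$, then, $\varphi\circ\rho$ is constant along the germ of $C$. So is $\rho$, since $\varphi|_W$ is a local isomorphism, and we again have a contradiction.

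    Every $R_b$ meets $U$ by Lemma~\ref{le:alltangent}, so \ref{item:iso} is proved.

  \item\label{step:smooth} {\bf Smooth local covers of $B$.} Fix $x\in U$ and a chart $P\times T$ centered at $x$, with $T$ now a polydisk and $\tau=(\tau_1,\ldots,\tau_q)$. Set $b:=\rho(x)$. By Lemma~\ref{le:integral} the $\tau_i$ are integral over $\cO_{B,b}\subseteq\cO_{U,x}$. The normalization
    \begin{equation*}
      A\subseteq\cO_{U,x}\quad\text{of}\quad\cO_{B,b}[\tau_1,\ldots,\tau_q]
    \end{equation*}
    is thus the local ring of a normal germ $B'$, finite over $(B,b)$, through which both $\rho$ and $\tau$ factor. By construction, $B'\to B\times T$ is generically injective.

    Near $x$ the fiber $\rho^{-1}(b)$ is a hypersurface in the plaque $P\times\{0\}$. Choose a disk $\Delta\subset P$, with coordinate $z$, meeting it only at $x$. The germ $S:=\Delta\times T$ has dimension $q+1$ and maps finitely onto $(B,b)$, hence also onto $B'$. Because $A$ is normal, a multiple of the trace is an $A$-linear retraction $\cO_{S,x}\to A$. Reducing modulo the $\tau_i$, we obtain a finite inclusion
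    \begin{equation*}
      A_0:=A/(\tau)\subseteq\cO_{S,x}/(\tau)=\bC\{z\}
    \end{equation*}
    which again has an $A_0$-linear retraction.

    It follows that $A_0$ is a one-dimensional local domain. It is also normal: if $a_1/a_2$ is integral over $A_0$ then $a_1\in a_2\bC\{z\}$, and the retraction gives $a_1\in a_2A_0$. So $A_0$ is regular. Since $\dim A=q+1$, the ring $A$ is regular as well, with the $\tau_i$ part of a system of coordinates. In other words, $B'$ is smooth and the pullback of $\cG$ to it is defined by the submersion $\tau$.

  \item {\bf The covers are charts.} We have to show that $B'\to B$ is \'etale in codimension one. Suppose it ramifies along a divisor $W'$, lying over the germ $W\subset B$. Then $\rho$ fails to be a submersion along the preimage of $W'$ in $(U,x)$, a divisor which dominates $W$ by equidimensionality. The critical locus of $\rho$ being algebraic, $W$ is a branch of an algebraic divisor. By \ref{step:noinv} it is generically transverse to $\cG$.

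    At a general point of $W'$ we can therefore choose coordinates in which the cover reads
    \begin{equation*}
      (w,\varphi)\longmapsto(w^m,\varphi),\quad m\ge 2,
    \end{equation*}
    with $\varphi$ defining $\cG$. The map $\tau$ is constant along leaves, so it depends on $\varphi$ only. But then $B'\to B\times T$ identifies $(w,\varphi)$ with $(\zeta w,\varphi)$ whenever $\zeta^m=1$, contrary to its generic injectivity. Together with \ref{step:smooth} and the surjectivity of $U\to B$, this proves \ref{item:charts}.

  \item {\bf Ampleness.} A general $\Pi$ misses $D$, and by Bertini's theorem $Y:=Z\cap\Pi$ is smooth and irreducible of dimension $q>0$. The set
    \begin{equation*}
      \rho(Y)=\{b\in B\ |\ |R_b|\cap\Pi\ne\emptyset\}
    \end{equation*}
    is cut out by evaluating Chow forms at $\Pi$, that is, by a hyperplane in the Chow embedding. It is thus the support of an ample Cartier divisor on $B$. Being irreducible, it is itself an ample $\bQ$-Cartier divisor, and $\rho_*Y$ is a positive multiple of it. This proves \ref{item:ample}.\qedhere
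  \end{enumerate}
\end{proof}

\begin{remark}
  Compare part \ref{item:iso} to Druel's results \cite{druel} to the effect that weakly regular, algebraically integrable foliations on mildly singular varieties are induced by morphisms. In the present case no regularity is assumed of the algebraic subfoliation, and the singularities of $Z$ along $D$ are arbitrary. The work is done instead by the density of the leaves of $\cF$.
\end{remark}


\section{Transverse forms and degeneracy loci}\label{se:forms}

The objects that replace invariant measures are the following.

\begin{definition}\label{def:transverse}
  Consider a regular foliation of codimension $q$ on a complex manifold or orbifold. A {\it transverse form} is a smooth, $\db$-closed $(q,q)$-form which can be written locally as
  \begin{equation*}
    d\tau_1\wedge\cdots\wedge d\tau_q\wedge\gamma,
  \end{equation*}
  where $\tau$ is a submersion defining the foliation and $\gamma$ is a $(0,q)$-form.
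\end{definition}

Equivalently, these are the Dolbeault representatives of classes in $H^q(\det N^*)$, with $N^*$ the conormal bundle. Forms on orbifolds are understood to be smooth in the charts. The theorems of Stokes and Dolbeault, Serre duality and the Poincar\'e--Lelong formula then hold as on manifolds (see \cite{baily} for the Hodge theory).

For foliations by curves, transverse forms of non-zero degree always exist. The first half of the next proof is Bott's vanishing argument \cite{bott}.

\begin{lemma}\label{le:bott}
  Let $\cG$ be a regular foliation by curves on a projective orbifold $B$ of dimension $q+1$, and $M$ an effective ample $\bQ$-Cartier divisor. There is a transverse form $\beta$ with $\int_M\beta\ne 0$.
\end{lemma}
\begin{proof}
  Let $\kappa$ be a Chern form of $M$, and $K_{\cG}=\Omega^1_B/N^*$ the cotangent line bundle of $\cG$. We claim that the image of $[\kappa]$ in $H^1(B,K_{\cG})$ is non-zero.

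  If it vanished, there would be a smooth $(1,0)$-form $s$ such that $\kappa-\db s$ is a $(0,1)$-form with values in $N^*$. That bundle has rank $q$, so that
  \begin{equation*}
    0=\int_B(\kappa-\db s)^{q+1}=\int_B\kappa^{q+1}=M^{q+1}>0,
  \end{equation*}
  which is absurd.

  The Serre dual of $H^1(B,K_{\cG})$ is $H^q(B,\det N^*)$, with the pairing given by integration. There is thus a transverse form $\beta$ with $\int_M\beta=\int_B\kappa\wedge\beta\ne 0$.
\end{proof}

The next result is the cohomological constraint of \cite{ek} and \cite[\S 3.2]{dppt5}, with the positivity hypothesis removed. We give a direct proof.

\begin{proposition}\label{pr:constraint}
  Let $Z\subseteq X$ be an irreducible Poisson subvariety of generic rank $d=2r>0$. Suppose that $D:=Z\cap D_{d-2}(\pi)$ has dimension at most $d-2$ and that $U:=Z\setminus D$ is smooth. Let $\Pi\subset\bP^N$ be a general linear subspace of codimension $d$.

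  If $U$ carries a transverse form $\beta$ with $\int_{Z\cap\Pi}\beta\ne 0$, then there is a holomorphic $d$-form $\sigma$ on $X$ with $\langle\pi^r,\sigma\rangle=1$.
\end{proposition}
\begin{proof}
  Write $\xi:=\pi^r$, $n:=\dim X$, and $\kappa$ for the Fubini--Study form on $X$. Contraction with $\xi$ induces a map
  \begin{equation*}
    H^d(X,\Omega^d_X)\xrightarrow{\quad\iota_{\xi}\quad}H^d(X,\cO_X).
  \end{equation*}
  We first show that it does not annihilate $[\kappa^d]$, and then produce $\sigma$.

  \begin{enumerate}[(I),wide=0pt]
  \item {\bf A representative of $[\kappa^d]$ vanishing near $D$.} Let $s_1,\ldots,s_d$ be general linear forms cutting out $\Pi$, and $\|s_i\|$ their Fubini--Study norms. Their partial intersections with $U$ are transverse, and no $d-1$ of them have a common zero on $D$. Fix $\varepsilon>0$ so small that
    \begin{equation}\label{eq:avoid}
      \text{no $d-1$ of the sets $\{\|s_i\|\le\varepsilon\}$ have a common point in $D$.}
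    \end{equation}
    Choose a smooth metric on $\cO_X(1)$ in which $s_i$ has length one wherever $\|s_i\|\ge\varepsilon$, and let $\kappa_i$ be its Chern form. Then
    \begin{equation*}
      \Psi:=\kappa_1\wedge\cdots\wedge\kappa_d
    \end{equation*}
    represents $[\kappa^d]$. Apply the Poincar\'e--Lelong formula to $s_1,\ldots,s_d$ in turn. At each stage the form being tested against is $\db$-closed, and has compact support on the relevant partial intersection by \eqref{eq:avoid}. Hence
    \begin{equation}\label{eq:nonzero}
      \int_U\beta\wedge\Psi=\int_{Z\cap\Pi}\beta\ne 0.
    \end{equation}

  \item {\bf The class $\iota_{\xi}[\kappa^d]$ is non-zero.} Suppose that $\iota_{\xi}\Psi=\db a$ for a smooth $(0,d-1)$-form $a$ on $X$. The open set
    \begin{equation*}
      V:=\bigcup_{i=1}^{d-1}\{x\in X\ |\ \|s_i(x)\|>\varepsilon\}
    \end{equation*}
    contains $D$ by \eqref{eq:avoid}, and $\Psi$ vanishes on it. Each of the $d-1$ sets in the union is a closed submanifold of a ball in $\bC^N$, hence Stein, so that $H^{d-1}(V,\cO)=0$. The form $a$ is thus $\db$-exact on $V$. After subtracting $\db$ of a suitably cut-off primitive, we may assume that $a$ vanishes near $D$, that is, that $a|_U$ has compact support.

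    On $U$ the multivector $\xi$ generates the top exterior power of the tangent bundle of the foliation. Choose local holomorphic $d$-forms $\mu$ on $U$ with $\langle\xi,\mu\rangle=1$. Because $\beta$ is transverse, $\widehat{\beta}:=\mu\wedge\beta$ does not depend on the choice, and so is a global $\db$-closed form. For the same reason $\beta\wedge\Psi=\pm\widehat{\beta}\wedge\iota_{\xi}\Psi$ on $U$. Stokes' theorem now gives
    \begin{equation*}
      \int_U\beta\wedge\Psi=\pm\int_U\widehat{\beta}\wedge\db a=0,
    \end{equation*}
    contradicting \eqref{eq:nonzero}.

  \item {\bf The form $\sigma$.} By Serre duality and the hard Lefschetz theorem, the dual of $H^d(X,\cO_X)$ consists of the classes $\sigma\wedge\kappa^{n-d}$ with $\sigma\in H^0(X,\Omega^d_X)$. A computation in a unitary frame gives the pointwise identity
    \begin{equation*}
      \iota_{\xi}(\kappa^d)\wedge\sigma\wedge\kappa^{n-d}=c_{n,d}\,\langle\xi,\sigma\rangle\,\kappa^n
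    \end{equation*}
    for a universal constant $c_{n,d}$. By the preceding step the left-hand side has non-zero integral for some $\sigma$. The holomorphic function $\langle\xi,\sigma\rangle$ is then a non-zero constant, and it remains to rescale.\qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}\label{th:main}
  Let $\Lambda\subseteq X$ be an almost algebraic leaf of dimension $d=2r>0$. If $\dim\partial\Lambda\le d-2$, then there is a holomorphic $d$-form $\sigma$ on $X$ with $\langle\pi^r,\sigma\rangle=1$. In particular, $D_{d-2}(\pi)$ is empty.
\end{theorem}
\begin{proof}
  We are in the setting of Convention~\ref{cv:small}. By Lemma~\ref{le:minimal} we may assume that $\Lambda$ is minimal, so that $U$ is smooth. Fix a general $\Pi$ of codimension $d$ and set $Y:=Z\cap\Pi$. By Proposition~\ref{pr:constraint}, it is enough to find a transverse form on $U$ with non-zero integral over $Y$.

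  If $q=0$ then $Y$ is a non-empty finite set, and the constant function $1$ will do.

  If $q>0$, apply Theorem~\ref{th:orbifold}. The divisor $M:=\rho_*Y$ is ample, so Lemma~\ref{le:bott} provides a transverse form $\beta$ for $\cG$ with $\int_M\beta\ne 0$. By Theorem~\ref{th:orbifold}\ref{item:charts}, the pullback $\rho^*\beta$ is smooth on $U$ and transverse for $\cF$. Finally,
  \begin{equation*}
    \int_Y\rho^*\beta=\int_M\beta\ne 0.\qedhere
  \end{equation*}
\end{proof}

\begin{corollary}\label{cor:bondal}
  Let $2k\ge 0$ be smaller than the generic rank of $\pi$, and suppose that one of the leaves of least dimension exceeding $2k$ is almost algebraic. If $X$ is Fano, or if $D_{2k}(\pi)$ is non-empty, then
  \begin{equation*}
    \dim D_{2k}(\pi)\ge 2k+1.
  \end{equation*}
  In particular, Bondal's conjecture holds for all Poisson Fano manifolds whose positive-dimensional leaves are almost algebraic.
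\end{corollary}
\begin{proof}
  Let $\Lambda$ be the leaf in question and $d\ge 2k+2$ its dimension, so that $D_{d-2}(\pi)=D_{2k}(\pi)$. The conclusion of Theorem~\ref{th:main} fails under either hypothesis, since Fano manifolds carry no non-zero holomorphic $d$-forms. Hence $\partial\Lambda\subseteq D_{2k}(\pi)$ has dimension at least $d-1\ge 2k+1$.

  For the last claim, note that when $2k<\dim X$ is at least the generic rank we have $D_{2k}(\pi)=X$, and there is nothing to prove.
\end{proof}

\begin{remark}\label{re:limits}
  That the algebraic subvarieties of the leaf have codimension {\it one} was used in two essential ways. First, their dimension exceeds that of $D$, so that no limit cycle can disappear into the boundary; this is why $U$ maps onto the compact variety $B$. Second, the quotient foliation $\cG$ has dimension one, which is what Lemma~\ref{le:bott} requires. Both points break down in higher codimension, and we do not know how to replace them.
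\end{remark}


\section{Leaves with no invariant measure}\label{se:example}

An {\it invariant transverse measure} for a regular foliation is a current which, in each chart $P\times T$, is the pullback through $\tau$ of a locally finite positive measure on $T$. These are the closed, strongly directed positive currents of \cite[\S 3.2]{dppt5}.

Under Convention~\ref{cv:small} the leaves have holomorphic volume forms and small boundary, so one might expect such a measure to exist automatically. The following construction shows that it need not. Definition~\ref{def:almost} applies verbatim to leaves in the smooth locus of a projective Poisson variety.

\begin{construction}\label{con:example}
  \begin{enumerate}[(1),wide=0pt]
  \item Let $\Gamma<PSL_2(\bR)$ be a torsion-free cocompact lattice, and $C=\bH/\Gamma$ the resulting curve, of genus $g\ge 2$. The ruled surface
    \begin{equation*}
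      B:=(\bH\times\bP^1)/\Gamma\longrightarrow C
    \end{equation*}
    has local coordinates $(z,w)$, and carries the horizontal foliation $\cG$ given by $dw=0$. Its cotangent bundle $K_{\cG}$ is the pullback of $K_C$.

  \item The equation $z=w$ defines a section $S\subset B$, transverse to $\cG$ and with normal bundle $T_C$. The $\bQ$-divisor
    \begin{equation*}
      L:=K_{\cG}+\tfrac12S
    \end{equation*}
    has degree $\frac12$ on the fibers and $g-1$ on $S$. As $S^2<0$, it is ample \cite[Proposition V.2.20]{hartshorne}.

  \item Form the projective cone
    \begin{equation*}
      Z_0:=\operatorname{Proj}\Big(\bigoplus_{j\ge 0}H^0\big(B,\lfloor jL\rfloor\big)\Big)[t],\quad\deg t=1.
    \end{equation*}
    It is a normal threefold \cite{demazure}, and the complement of its vertex is
    \begin{equation*}
      U_0=\operatorname{Spec}_B\bigoplus_{j\ge 0}\cO_B\big(-jK_{\cG}-\lceil j/2\rceil S\big).
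    \end{equation*}
    Over $B\setminus S$ this is the total space of the cotangent bundle of $\cG$. We give it the Poisson structure whose leaves are the cotangent bundles of the leaves of $\cG$.

  \item\label{item:local} Near $S$, set $x:=z-w$ and let $p$ be the fiber coordinate with $\{p,x\}=1$; the function $w$ is a Casimir. The algebra defining $U_0$ is generated over $\cO_B$ by $u:=xp$ and $v:=xp^2$, with
    \begin{equation*}
      u^2=xv,\quad\{u,x\}=x,\quad\{v,x\}=2u,\quad\{v,u\}=v.
    \end{equation*}
    Locally, then, $U_0$ is the product of the $w$-disk and an open subset of the symplectic quotient singularity $\bC^2/\{\pm1\}$. Let $Z_1\to Z_0$ be the blow-up of the resulting curve of singular points, and $U_1\subset Z_1$ the complement of the vertex.
  \end{enumerate}
\end{construction}

\begin{theorem}\label{th:example}
  Let $d\ge 2$ be even and let $K$ be a connected projective symplectic manifold of dimension $d-2$ (a product of K3 surfaces, say).

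  Then $Z:=Z_1\times K$ is a normal projective Poisson variety of dimension $d+1$. Its open subset $U:=U_1\times K$ has complement of dimension $d-2$, is smooth of constant rank $d$ with almost algebraic leaves, and carries no non-zero invariant transverse measure.
\end{theorem}
\begin{proof}
  The minimal resolution of $\bC^2/\{\pm1\}$ is the symplectic surface $T^*\bP^1$. By Construction~\ref{con:example}\ref{item:local}, $U_1$ is therefore smooth, with a Poisson structure of constant rank two whose plaques are the level sets of $w$. The bracket extends across the vertex by normality.

  Let $U'\subset U$ be the part lying over $B\setminus S$. Every leaf meets $U'$, and there contains $F\times K$ for uncountably many fibers $F$ of $U_1\to B$. All leaves are thus almost algebraic.

  Consider now an invariant transverse measure on $U$. The set $U'$ is the quotient by $\Gamma$ of
  \begin{equation*}
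    \{(z,w,p)\in\bH\times\bP^1\times\bC\ |\ z\ne w\}\times K.
  \end{equation*}
  On that space the foliation is defined by the surjective submersion $w$ onto $\bP^1$, whose fibers are connected. Our current therefore lifts to $w^*m$ for a finite, $\Gamma$-invariant measure $m$ on $\bP^1$.

  A finite measure invariant under a hyperbolic M\"obius transformation is supported on the two fixed points, and $\Gamma$ contains hyperbolic elements with disjoint fixed-point sets. Hence $m=0$. The current vanishes on $U'$, and since $U'$ meets every leaf, it vanishes on all of $U$.
\end{proof}

\begin{remark}
  These varieties cannot be realized as Poisson subvarieties of Fano manifolds: the boundary of any leaf of $U$ would lie in $Z\setminus U$, contrary to Theorem~\ref{th:main}. By Theorem~\ref{th:example}, the criterion of \cite[\S 4.2]{dppt5} does not apply to them.
\end{remark}


\end{document}
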